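\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\NZ}{\mathrm{NZ}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\PLab}{P_{\mathrm{Label}}}
\newcommand{\PDeg}{P_{\mathrm{Deg}}}
\newcommand{\PEDeg}{P_{\text{\rm Edge-Deg}}}
\newcommand{\PSD}{P_{\mathrm{SD}}}
\newcommand{\PESD}{P_{\text{\rm Edge-SD}}}

\title{An LP rounding $5$-approximation for Subset Feedback Vertex Set\\
and an extreme point property of weaker relaxations\\ for Feedback Vertex Set}
\author{Claude}
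\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Subset Feedback Vertex Set problem (SFVS) we are given a vertex-weighted undirected graph with some vertices marked as terminals, and we seek a cheapest set of vertices that meets every cycle through a terminal. Feedback Vertex Set (FVS) is the case in which all vertices are terminals. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} recently gave an LP rounding $2$-approximation for FVS by proving that the extreme points of two strong density polyhedra have a coordinate of value at least $1/2$. They named SFVS as a next target. For SFVS the best ratio has been $8$ since the work of Even, Naor, and Zosin \cite{ENZ00}, and the best bound on the integrality gap of the relaxation of Chekuri and Madan \cite{CM16} has been $13$.

We lower both numbers to $5$. Our algorithm is deterministic and rounds an arbitrary fractional solution: it deletes the vertices of value at least $1/5$ and then repeatedly deletes a cheapest useful separator. We also show that the extreme point property for FVS holds for two polyhedra that contain the strong density polyhedra. This gives an iterative rounding $2$-approximation with respect to an LP whose value can be half of the strong density bound.
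\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with non-negative vertex costs $c$, and let $T\subseteq V$ be a set of \emph{terminals}. The Subset Feedback Vertex Set problem (SFVS) asks for a least-cost set $X\subseteq V$ such that no cycle of $G-X$ passes through a terminal. We allow $c_v=\infty$ to mark a vertex that may not be deleted. The case $T=V$ is the Feedback Vertex Set problem (FVS). The case $|T|=1$ already contains node-weighted Multiway Cut. Both special cases have $2$-approximations \cite{BBF99,BG96,GVY04}. Both also generalize Vertex Cover, so under the Unique Games Conjecture no smaller constant is possible \cite{KR08}.

The general problem is less well understood. Even, Naor, and Zosin \cite{ENZ00} gave an $8$-approximation. Chekuri and Madan \cite{CM16} introduced a labeling LP and proved that its integrality gap is at most $13$. For FVS that LP has gap at most $2$ \cite{CCFKW23}. Recently Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} proved a conjectured extreme point property of the strong density relaxation of FVS and derived iterative rounding $2$-approximations from it. As they explain, the conjecture was meant as a step toward SFVS, for which they record $8$ and $13$ as the best known bounds.

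In this paper we improve both bounds for SFVS to $5$. We also show that, for FVS, the guarantee of \cite{CCK26} can be obtained from a weaker relaxation.

We first put SFVS in a standard form. Replace each edge $uv$ incident to a terminal by a path $u,a,\bar a,v$, where $a$ and $\bar a$ are new vertices of infinite cost. Call the edge $a\bar a$ \emph{special} and its two ends \emph{ports}. All other edges are \emph{ordinary}. A cycle of the original graph contains a terminal exactly when the corresponding new cycle contains a special edge, and we call such a cycle \emph{special}. From now on, an instance is a triple $(G,R,c)$ in which the set $R$ of special edges is a matching and the ports have infinite cost. A \emph{solution} is a set of finite-cost vertices that meets every special cycle. We assume that a solution exists, and we use the convention $\infty\cdot0=0$.

\begin{definition}[Labeling Polyhedron]
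The polyhedron $\PLab(G,R)$ consists of the non-negative vectors $(x,z)\in\R^V\times\R^{V\times R}$ that have $x_v=0$ whenever $c_v=\infty$ and satisfy
\begin{align}
x_v+\sum_{e\in R}z_{v,e}&\le 1 &&\forall\, v\in V, \label{eq:L1}\\
z_{a,e}+z_{\bar a,e}&=1 &&\forall\, e=a\bar a\in R, \label{eq:L2}\\
z_{u,e}&\le z_{v,e}+x_v &&\forall\, e\in R \text{ and ordered pairs $(u,v)$ with $uv\in E\setminus R$}, \label{eq:L3}\\
\sum_{v\in V(C)}x_v&\ge 1 &&\forall\text{ special cycles } C. \label{eq:L4}
\end{align}
\end{definition}

To see that this is a relaxation, let $X$ be a solution and let $x$ be its indicator vector. If we contract the ordinary edges of $G-X$, the special edges form a forest. Root each of its trees. Set $z_{v,e}=1$ if $v\notin X$ and $e$ joins the node containing $v$ to its parent, and set $z_{v,e}=0$ otherwise. All four families of constraints then hold.

This relaxation is due to Chekuri and Madan \cite{CM16}. They use a degree-two terminal where we use a special edge, and they have one more label, reserved for a root. Discarding that label turns each of their fractional solutions into a point of $\PLab$ of the same cost.

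We next define the relaxations for FVS. For $S\subseteq V$, write $E[S]$ for the set of edges inside $S$ and $d_S(u)$ for the degree of $u$ in $G[S]$. For $F\subseteq E$, write $V(F)$ for the set of ends of edges in $F$ and $d_F(u)$ for the number of edges of $F$ at $u$.

\begin{definition}[Degree Polyhedra]
\begin{align*}
\PDeg(G)&:=\Big\{x\in[0,1]^V:\ \sum_{u\in S}d_S(u)\,x_u\ge |E[S]|-|S|+1\quad\forall\,\emptyset\ne S\subseteq V\Big\},\\
\PEDeg(G)&:=\Big\{x\in[0,1]^V:\ \sum_{u\in V(F)}d_F(u)\,x_u\ge |F|-|V(F)|+1\quad\forall\,\emptyset\ne F\subseteq E\Big\}.
\end{align*}
\end{definition}

The strong density polyhedra $\PSD(G)$ and $\PESD(G)$ of \cite{CGHW98,CCK26} have the same right-hand sides, imposed on subgraphs with at least one edge, but their coefficients are $d_S(u)-1$ and $d_F(u)-1$. Hence $\PSD(G)\subseteq\PDeg(G)$ and $\PESD(G)\subseteq\PEDeg(G)$. The integer points of each degree polyhedron are still exactly the feedback vertex sets, because the constraint for a cycle is violated when $x$ vanishes on it.

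We prove the following two theorems.

\begin{theorem}[Rounding the Labeling Polyhedron]\label{thm:sfvs}
There is a deterministic polynomial-time algorithm that, given an SFVS instance $(G,R,c)$ and any $(x,z)\in\PLab(G,R)$, returns a solution of cost at most $5\sum_{v\in V}c_vx_v$.
\end{theorem}

\begin{theorem}[Extreme Point Property of Degree Polyhedra]\label{thm:deg}
If $G$ is not a forest, then every extreme point of $\PDeg(G)$ and every extreme point of $\PEDeg(G)$ has a coordinate of value at least $1/2$.
\end{theorem}

\paragraph{Solving the LP Relaxations.}
Constraints \eqref{eq:L4} can be separated with one shortest path computation per special edge, so we can optimize over $\PLab$ in polynomial time. Theorem~\ref{thm:sfvs} therefore has the following consequence.

\begin{corollary}
SFVS has a deterministic polynomial-time $5$-approximation, and the Chekuri--Madan relaxation has integrality gap at most $5$.
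\end{corollary}

We can also optimize over $\PEDeg(G)$ in polynomial time. Theorem~\ref{thm:deg} then yields a feedback vertex set of cost at most twice the optimum of this LP (Section~\ref{sec:iter}).

\paragraph{Comparison with the Strong Density Theorems.}
The main theorems of \cite{CCK26} are the analogues of Theorem~\ref{thm:deg} for $\PSD(G)$ and $\PESD(G)$. The polyhedra have different extreme points, so Theorem~\ref{thm:deg} does not formally imply those statements. It does strengthen the rounding guarantee that they give, since the solution is now compared with an LP value that is never larger and is sometimes half as large. For example, on a cycle with unit costs the strong density LPs have value $1$ and the degree LPs have value $1/2$. This example also shows that the constant in Theorem~\ref{thm:deg} is best possible. For SFVS we do not reach the ratio $2$, and whether it can be reached remains open.

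\subsection{Technical Overview and AI Disclosure}

The algorithm for Theorem~\ref{thm:sfvs} uses the LP only to delete the vertices with $x_v\ge1/5$. After that it is greedy. It contracts the ordinary edges, looks at all pairs of ports at which a cycle enters and leaves a node, and deletes the cheapest separator of such a pair. Every step lowers the cyclomatic number $\nu$ of the contracted graph.

The analysis places a measure on separators. We need two properties of it. At every stage, the separators available to the algorithm should have measure at least $\nu$. In addition, the separators containing a given undeleted vertex $v$ should have measure at most $5x_v$.

Our separators are boundaries of balls around the ports. Each port $a$ has a height function that starts at $5z_{a,e}$, where $e$ is its special edge, and falls with the distance from $a$. The balls are the superlevel sets of this function. Uniform weights do not work, because a vertex can lie on the boundaries of balls around arbitrarily many ports. However, the heights at a vertex sum to at most $5$, so few of those balls can be at a high level. We therefore give level $\theta$ the weight $\lfloor\theta\rfloor/4$.

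The main step is to show that enough measure survives this reweighting. We do so by contracting special edges one at a time until only loops remain. Superadditivity of the floor function shows that a contraction never increases the relevant measure, and the cycle constraints show that each final loop has measure at least $1$. With an integer $k\ge2$ in place of $5$, the argument requires $2\int_0^{k/2}\lfloor\theta\rfloor\,d\theta\ge k-1$. This first holds at $k=5$.

Theorem~\ref{thm:deg} rests on a change of variables. The degree constraints say that the edge weights $1-x_u-x_v$ satisfy the inequalities of the forest polytope. When all coordinates are below $1/2$, these weights are positive, and the tight vertex sets uncross to a laminar family. We show that only the branching sets of this family restrict the non-zero coordinates, and that there are too few of them.

\paragraph{Declaration.} This paper, including its proofs, was written by an AI system.

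\subsection{Related Work}

The edge-deletion version of SFVS has a $2$-approximation based on successive minimum cuts, due to Even, Naor, Schieber, and Zosin \cite{ENSZ00}. Our greedy phase is in the same spirit, and it is close to the splitting algorithm of Saran and Vazirani for $k$-Cut \cite{SV95}. The obstacle in the vertex version is that one vertex of an optimal solution can border many components.

Cutting along distance or label thresholds is standard, and is used in \cite{GVY04,CM16}. The superadditive function in Section~\ref{sec:congestion} is the mixed-integer rounding function from integer programming \cite{NW88}. To our knowledge, the level-dependent weights and the contraction argument have not been used for this problem before.

For FVS, Chudak, Goemans, Hochbaum, and Williamson \cite{CGHW98} introduced $\PSD(G)$. They also studied inequalities with coefficients $d_S(u)$, but with a right-hand side that is larger than ours by the minimum size of a feedback vertex set of $G[S]$. We take from \cite{CCFKW23,CCK26} the observation that uncrossing becomes available once all coordinates are below $1/2$. The laminar basis argument is the usual one from iterative rounding \cite{Jain01,LRS11}.

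\paragraph{Organization.} Section~\ref{sec:sfvs} proves Theorem~\ref{thm:sfvs}. Section~\ref{sec:deg} proves Theorem~\ref{thm:deg} and gives the resulting algorithm. The two sections do not depend on each other.

\section{Rounding the Labeling Polyhedron}\label{sec:sfvs}

Throughout this section we fix an instance $(G,R,c)$ and a point $(x,z)\in\PLab(G,R)$.

\paragraph{Notation.}
Let $A$ be the set of ports. For $a\in A$, the other end of its special edge is $\bar a$. We write $s^+=\max\{s,0\}$ and $c(Y)=\sum_{v\in Y}c_v$.

For a set $Y$ of finite-cost vertices, let $H_Y$ be the multigraph obtained from $G-Y$ by contracting all ordinary edges. Its \emph{nodes} are the components of $G-Y-R$, and its edge set is $R$. Each port lies in one node. Loops and pairs of parallel edges count as cycles. Contracting an edge does not change which of the other edges are bridges, so $Y$ is a solution if and only if $H_Y$ has no cycle.

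For a multigraph $H$, let $\nu(H)$ be its cyclomatic number: the number of edges, minus the number of nodes, plus the number of components. Among the edges that lie on cycles, lying on a common cycle is an equivalence relation. We call its classes, viewed as subgraphs, the \emph{blocks} of $H$. Thus a loop is a block by itself and a bridge is in no block. The cyclomatic numbers of the blocks sum to $\nu(H)$.

\subsection{The Algorithm}

\begin{definition}[Critical Pair]
Two distinct ports form a \emph{critical pair} for $Y$ if they lie in the same node of $H_Y$ and their special edges belong to the same block of $H_Y$. A set $D\subseteq V\setminus Y$ of finite-cost vertices is \emph{useful} for $Y$ if the two ports of some critical pair for $Y$ lie in different components of $G-Y-D-R$.
\end{definition}

\begin{algorithm}[H]
\caption{Threshold and Greedy Separation}\label{alg:sfvs}
\begin{algorithmic}[1]
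\State $Y_0\gets\{v\in V: x_v\ge1/5\}$ and $j\gets0$
\While{$H_{Y_j}$ contains a cycle}
  \State $D_{j+1}\gets$ a least-cost set that is useful for $Y_j$
  \State $Y_{j+1}\gets Y_j\cup D_{j+1}$ and $j\gets j+1$
\EndWhile
\State \Return $Y_j$
\end{algorithmic}
\end{algorithm}

A least-cost useful set can be found with one minimum vertex cut computation per critical pair. Lemma~\ref{lem:coverage} below shows that a useful set exists whenever $H_{Y_j}$ has a cycle. The next lemma shows that there are at most $|R|$ iterations.

\begin{lemma}[Progress]\label{lem:progress}
If $D$ is useful for $Y$, then $\nu(H_{Y\cup D})\le\nu(H_Y)-1$.
\end{lemma}
\begin{proof}
The number $\nu(H_Y)$ is the dimension over $\mathrm{GF}(2)$ of the cycle space of $H_Y$. This space consists of the sets $F\subseteq R$ such that every node contains an even number of ports of $F$. Deleting $D$ refines the partition of the ports into nodes. Hence the cycle space of $H_{Y\cup D}$ is a subspace of that of $H_Y$.

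Let $\{a,b\}$ be a critical pair that $D$ separates. Some cycle $C$ of $H_Y$ contains the special edges of both $a$ and $b$, and then $a$ and $b$ are the only ports of $C$ in their node. The node of $H_{Y\cup D}$ containing $a$ has exactly one port of $C$. So $C$ is not in the new cycle space, and the subspace is proper.
\end{proof}

\subsection{Heights and Weighted Balls}

For vertices $u$ and $v$, let $\dist(u,v)$ be the minimum of $\sum_{w\in V(P)}x_w$ over all $u$--$v$ paths $P$ in $G-R$. Both ends are counted, and the distance is $\infty$ if there is no such path. For a port $a$ with special edge $e$, define its \emph{peak} and its \emph{height function} by
\[
p_a:=5z_{a,e},\qquad h_a(v):=\big(p_a-5\,\dist(a,v)\big)^+ .
\]
These quantities refer to the input graph and do not change during the algorithm.

\begin{lemma}[Heights]\label{lem:heights}
The following hold.
\begin{enumerate}
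\item For every port $a$, we have $h_a(a)=p_a$ and $p_a+p_{\bar a}=5$.
\item For every port $a$ and ordinary edge $uv$, we have $h_a(u)\le h_a(v)+5x_v$.
\item For every vertex $v$, we have $\sum_{a\in A}h_a(v)\le 5-5x_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from $x_a=0$ and \eqref{eq:L2}. The second follows from $\dist(a,v)\le\dist(a,u)+x_v$.

For the third, fix $e=a\bar a\in R$. Summing \eqref{eq:L3} along a shortest path from $a$ to $v$, if there is one, gives $z_{a,e}\le z_{v,e}+\dist(a,v)$. Hence $h_a(v)\le5z_{v,e}$, and likewise $h_{\bar a}(v)\le5z_{v,e}$. If both heights were positive, then
\[
\dist(a,v)+\dist(\bar a,v)<z_{a,e}+z_{\bar a,e}=1 .
\]
There would then be an $a$--$\bar a$ path in $G-R$ of $x$-weight less than $1$, and adding $e$ to it would violate \eqref{eq:L4}. Therefore $h_a(v)+h_{\bar a}(v)\le5z_{v,e}$. Now sum over $e\in R$ and apply \eqref{eq:L1}.
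\end{proof}

For a port $a$ and a \emph{level} $\theta\in[0,5]$, define a ball and its boundary by
\begin{align*}
B(a,\theta)&:=\{v\in V: h_a(v)>\theta\},\\
\partial(a,\theta)&:=\{v\notin B(a,\theta): uv\in E\setminus R\text{ for some }u\in B(a,\theta)\}.
\end{align*}

\begin{lemma}[Ball Boundaries]\label{lem:balls}
Let $a\in A$ and $\theta\in[0,5]$.
\begin{enumerate}
\item If $v\in\partial(a,\theta)$, then $h_a(v)\le\theta<h_a(v)+5x_v$. In particular $x_v>0$, so $v$ has finite cost and is not a port.
\item If $b$ is a port with $h_a(b)\le\theta<p_a$, then every $a$--$b$ path in $G-R$ meets $\partial(a,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from Lemma~\ref{lem:heights}(2). In the second, $a$ is in the ball and $b$ is not, so the first vertex of the path outside the ball lies in $\partial(a,\theta)$.
\end{proof}

\begin{definition}[Ball Measure]
Let $\mu$ be the measure on $A\times[0,5]$ that has density $\lfloor\theta\rfloor/4$ on each interval $\{a\}\times[0,5]$. Put $\phi(s):=\int_0^s\lfloor\theta\rfloor\,d\theta$, so that
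\[
\mu\big(\{a\}\times[s,s')\big)=\frac{\phi(s')-\phi(s)}{4}\qquad\text{for } 0\le s\le s'\le5 .
\]
\end{definition}

A ball changes at only finitely many levels, so every set that we measure is a finite union of intervals.

\subsection{Congestion and Coverage}

\paragraph{Two key lemmas.} The first lemma limits how heavily the balls use a single vertex. The second shows that many balls are useful at every stage. We deduce Theorem~\ref{thm:sfvs} from them and then give their proofs.

\begin{lemma}[Congestion]\label{lem:congestion}
If $x_v<1/5$, then $\mu\{(a,\theta): v\in\partial(a,\theta)\}\le5x_v$.
\end{lemma}

\begin{lemma}[Coverage]\label{lem:coverage}
For every set $Y$ of finite-cost vertices,
\[
\mu\big\{(a,\theta):\ \partial(a,\theta)\setminus Y\text{ is useful for }Y\big\}\ \ge\ \nu(H_Y).
\]
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm:sfvs}}

\begin{proof}[Proof of Theorem~\ref{thm:sfvs}]
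By Lemmas~\ref{lem:progress} and~\ref{lem:coverage}, Algorithm~\ref{alg:sfvs} is well defined and stops after some number $q\le|R|$ of iterations. It runs in polynomial time, and its output $Y_q$ is a solution.

Let $\kappa(a,\theta):=c(\partial(a,\theta)\setminus Y_0)$. For $t\ge0$, let $N(t)$ be the number of indices $j\in\{1,\dots,q\}$ with $c(D_j)>t$. We claim that
\begin{equation}\label{eq:tail}
N(t)\le\mu\{(a,\theta):\kappa(a,\theta)>t\}.
\end{equation}
Assume $N(t)>0$, and let $j$ be the first index with $c(D_j)>t$. By Lemma~\ref{lem:progress},
\[
N(t)\le q-j+1\le\nu(H_{Y_{j-1}}).
\]
Whenever $\partial(a,\theta)\setminus Y_{j-1}$ is useful for $Y_{j-1}$, the greedy choice of $D_j$ gives
\[
\kappa(a,\theta)\ge c\big(\partial(a,\theta)\setminus Y_{j-1}\big)\ge c(D_j)>t .
\]
By Lemma~\ref{lem:coverage}, these pairs $(a,\theta)$ have measure at least $\nu(H_{Y_{j-1}})$. This proves \eqref{eq:tail}.

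Integrating \eqref{eq:tail} over $t$ and applying Lemma~\ref{lem:congestion}, we get
\[
\sum_{j=1}^q c(D_j)=\int_0^\infty N(t)\,dt\le\int\kappa\,d\mu
=\sum_{v\notin Y_0}c_v\,\mu\{(a,\theta):v\in\partial(a,\theta)\}
\le5\sum_{v\notin Y_0}c_vx_v .
\]
By the definition of $Y_0$, we also have $c(Y_0)\le5\sum_{v\in Y_0}c_vx_v$. Adding the two bounds gives $c(Y_q)\le5\sum_{v\in V}c_vx_v$.
\end{proof}

\subsubsection{Proof of the Congestion Lemma}\label{sec:congestion}

\begin{proof}[Proof of Lemma~\ref{lem:congestion}]
Let $\xi:=5x_v<1$. If $\xi=0$, then $v$ is on no boundary by Lemma~\ref{lem:balls}(1), so assume $\xi>0$. For $s\ge0$ define
\[
g(s):=\int_s^{s+\xi}\lfloor\theta\rfloor\,d\theta=\xi\lfloor s\rfloor+\psi(s-\lfloor s\rfloor),
\qquad\text{where }\psi(r):=(r+\xi-1)^+ .
\]
The function $g$ is non-decreasing. We check that $g(s)+g(s')\le g(s+s')$ for all $s,s'\ge0$. Let $r$ and $r'$ be the fractional parts of $s$ and $s'$.
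\begin{itemize}
\item If $r+r'<1$, we need $\psi(r)+\psi(r')\le\psi(r+r')$. This holds because $\psi$ is convex and $\psi(0)=0$.
\item If $r+r'\ge1$, we need $\psi(r)+\psi(r')\le\xi+\psi(r+r'-1)$. This is clear if a term on the left is zero, because $\psi\le\xi$ on $[0,1]$. Otherwise the left side equals $\xi+\big((r+r'-1)+\xi-1\big)$, which is at most the right side.
\end{itemize}
By Lemma~\ref{lem:balls}(1), superadditivity, and Lemma~\ref{lem:heights}(3),
\[
\mu\{(a,\theta):v\in\partial(a,\theta)\}
\le\frac14\sum_{a\in A}g(h_a(v))
\le\frac14\,g\Big(\sum_{a\in A}h_a(v)\Big)
\le\frac14\,g(5-\xi).
\]
Finally, $g(5-\xi)=\int_{5-\xi}^5\lfloor\theta\rfloor\,d\theta=4\xi$.
\end{proof}

\subsubsection{Proof of the Coverage Lemma}

The core of the proof is an inequality about numbers attached to the edge ends of an arbitrary multigraph $H$. We keep our terminology: each edge of $H$ has two ports $a$ and $\bar a$, one at each end, and we write $a\in K$ if port $a$ is at node $K$. An \emph{oriented cycle} is a sequence of ports $(a_1,\dots,a_k)$ obtained by walking around a cycle of $H$ and traversing its $i$th edge from $a_i$ to $\bar a_i$. Thus $\bar a_{i-1}$ and $a_i$ are distinct ports at the same node, with indices taken modulo $k$. Each port of a loop is an oriented cycle with $k=1$.

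\begin{definition}[Admissible Pair]
A pair $(p,m)$ of real vectors indexed by the ports of $H$ is \emph{admissible} if $0\le m\le p$ and the following hold.
\begin{enumerate}
\item[(A1)] For every port $a$, we have $p_a+p_{\bar a}=5$.
\item[(A2)] For every node $K$ and port $a\in K$, we have $p_a+\sum_{b\in K,\,b\ne a}m_b\le5$.
\item[(A3)] For every oriented cycle $(a_1,\dots,a_k)$, either $m_{a_i}=0$ for some $i$, or $\sum_{i=1}^k(p_{a_i}-m_{a_i})\ge5$.
\end{enumerate}
\end{definition}

\begin{lemma}[Contraction Inequality]\label{lem:contraction}
If $(p,m)$ is admissible for a multigraph $H$, then
\[
M(H,p,m):=\sum_{a\text{ a port of }H}\big(\phi(p_a)-\phi(m_a)\big)\ \ge\ 4\,\nu(H).
\]
\end{lemma}
\begin{proof}
We use induction on the number of edges that are not loops.

\textbf{Base case.} Suppose that every edge is a loop, so that $\nu(H)$ is the number of edges. For each port $a$, (A3) gives $m_a=0$ or $p_a-m_a\ge5$. Since $p_a\le5$, we have $m_a=0$ in both cases. The function $\phi$ is convex, so each edge contributes
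\[
\phi(p_a)+\phi(5-p_a)\ge2\phi(5/2)=4 .
\]

\textbf{Inductive step.} Let $e=a\bar a$ be an edge with $a\in K$, $\bar a\in L$ and $K\ne L$. Let $K'$ be the set of ports at $K$ other than $a$, and let $L'$ be the set of ports at $L$ other than $\bar a$. Put $\ell:=p_a-m_a$ and $\bar\ell:=p_{\bar a}-m_{\bar a}$. On the ports of $H/e$ we keep $p$ and define
\[
m'_b:=\begin{cases}
(m_b-\ell)^+ & \text{if } b\in L',\\
(m_b-\bar\ell)^+ & \text{if } b\in K',\\
m_b & \text{otherwise.}
\end{cases}
\]
Then $0\le m'\le m\le p$, and (A1) still holds. We show that $(p,m')$ is admissible for $H/e$ and that $M(H/e,p,m')\le M(H,p,m)$. Since $\nu(H/e)=\nu(H)$, this completes the induction. The construction is symmetric in $K$ and $L$, so we check only one of the two directions each time.

Applying (A2) to $\bar a$ and then using (A1) gives
\begin{equation}\label{eq:sumL}
\sum_{b\in L'}m_b\le p_a .
\end{equation}
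It follows that
\begin{equation}\label{eq:shift}
\sum_{b\in L'}(m_b-t)^+\le p_a-t\qquad\text{for all }t\in[0,\ell].
\end{equation}
Indeed, if some term on the left is positive, then the left side is at most $\sum_{b\in L'}m_b-t$. Otherwise the left side is zero, and $t\le\ell\le p_a$.

\emph{The value $M$ does not increase.} The floor function is superadditive, so \eqref{eq:shift} gives
\[
\sum_{b\in L'}\big(\phi(m_b)-\phi(m'_b)\big)
=\int_0^\ell\sum_{b\in L'}\big\lfloor(m_b-t)^+\big\rfloor\,dt
\le\int_0^\ell\lfloor p_a-t\rfloor\,dt
=\phi(p_a)-\phi(m_a).
\]
Thus the terms for $L'$ grow in total by at most the term for $a$, which is removed. In the same way, the terms for $K'$ grow by at most the term for $\bar a$.

\emph{Condition (A2).} Only the merged node, whose ports are $K'\cup L'$, needs checking. Taking $t=\ell$ in \eqref{eq:shift} gives $\sum_{b\in L'}m'_b\le m_a$. So for $b_0\in K'$,
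\[
p_{b_0}+\sum_{b\in K'\setminus\{b_0\}}m'_b+\sum_{b\in L'}m'_b
\le p_{b_0}+\sum_{b\in K'\setminus\{b_0\}}m_b+m_a\le5,
\]
where the last inequality is (A2) for $b_0$ in $H$.

\emph{Condition (A3).} Let $C'$ be an oriented cycle of $H/e$ on which $m'$ is positive. Then $m$ is positive on $C'$ as well. If $C'$ is also an oriented cycle of $H$, the required inequality follows from (A3) for $H$ and $m'\le m$.

Otherwise we may assume that $C'$ arrives at the merged node through a port of $K'$ and leaves it through a port $b\in L'$. Inserting $a$ just before $b$ gives an oriented cycle $C$ of $H$. Since $m'_b>0$, we have $m_b>\ell$. By \eqref{eq:sumL}, we have $m_b\le p_a$. Hence $m_a=p_a-\ell>0$, so $m$ is positive on all of $C$, and (A3) shows that $p-m$ sums to at least $5$ over $C$. Moreover,
\[
p_b-m'_b=(p_b-m_b)+(p_a-m_a),
\]
and $p-m'\ge p-m$ on the other ports of $C'$. Therefore $p-m'$ sums to at least $5$ over $C'$.
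\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coverage}]
Fix a block $J$ of $H_Y$. Every port $a$ of $J$ shares its node with another port of $J$, so we can define
\[
m_a:=\min\{h_a(b): b\ne a\text{ is a port of $J$ in the same node as }a\}.
\]
We claim that the peaks $p$ and these values $m$ are admissible for $J$.

Clearly $0\le m_a\le p_a$, and (A1) is Lemma~\ref{lem:heights}(1). For (A2), note that $p_a=h_a(a)$ and that $m_b\le h_b(a)$ for each other port $b$ of $J$ in the node of $a$. So (A2) follows from Lemma~\ref{lem:heights}(3) with $v=a$.

For (A3), let $(a_1,\dots,a_k)$ be an oriented cycle of $J$ on which $m$ is positive. Then $h_{a_i}(\bar a_{i-1})\ge m_{a_i}>0$, and therefore
\[
5\,\dist(a_i,\bar a_{i-1})=p_{a_i}-h_{a_i}(\bar a_{i-1})\le p_{a_i}-m_{a_i}.
\]
Join the special edges $a_i\bar a_i$ by shortest paths in $G-R$ from $\bar a_{i-1}$ to $a_i$. The result is a closed walk in $G$ that traverses $a_1\bar a_1$ exactly once, so it contains a special cycle. By \eqref{eq:L4}, we have $\sum_i\dist(a_i,\bar a_{i-1})\ge1$. This proves (A3).

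Now let $a$ be a port of $J$, and let $b$ attain the minimum that defines $m_a$. The pair $\{a,b\}$ is critical for $Y$. By Lemma~\ref{lem:balls}, the set $\partial(a,\theta)\setminus Y$ is useful for $Y$ for every $\theta\in[m_a,p_a)$. Taken over all ports $a$ of $J$, these pairs $(a,\theta)$ have measure $M(J,p,m)/4$, which is at least $\nu(J)$ by Lemma~\ref{lem:contraction}. Different blocks have disjoint sets of ports, so summing over the blocks gives measure at least $\nu(H_Y)$.
\end{proof}

\section{Extreme Point Property of Degree Polyhedra}\label{sec:deg}

In this section we prove Theorem~\ref{thm:deg}. Let $G$ be a graph with a cycle. Suppose, for a contradiction, that one of the two degree polyhedra has an extreme point $x$ with $x_u<1/2$ for every $u\in V$.

\paragraph{Notation.}
Put $w_{uv}:=1-x_u-x_v$ for $uv\in E$. All these weights are positive. The constraints of $\PDeg(G)$ read $w(E[S])\le|S|-1$, and those of $\PEDeg(G)$ read $w(F)\le|V(F)|-1$. For positive weights the two systems are equivalent, so the two polyhedra coincide in a neighborhood of $x$. In either case, then, $x$ is an extreme point of $\PDeg(G)$.

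Call a non-empty set $S\subseteq V$ \emph{tight} if $w(E[S])=|S|-1$. Every singleton is tight. The coefficient vector of the constraint for $S$ is
\[
\row(S):=\sum_{uv\in E[S]}(1_u+1_v),
\]
where $1_u$ is the unit vector of $u$. Let $\NZ:=\{u\in V:x_u>0\}$. This set is non-empty because $G$ has a cycle.

\subsection{Uncrossing and Laminar Basis Structure}

Two sets \emph{cross} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members cross. Fix an inclusionwise maximal laminar family $\cL$ of tight sets. It contains all singletons.

\begin{lemma}[Laminar Basis]\label{lem:laminar}
The vectors $\row(S)$ with $S\in\cL$ span the rows of all tight sets.
\end{lemma}
\begin{proof}
Let $S$ and $S'$ be tight sets that cross, and let $F$ be the set of edges between $S\setminus S'$ and $S'\setminus S$. Then
\[
|S|+|S'|-2=w(E[S])+w(E[S'])=w(E[S\cap S'])+w(E[S\cup S'])-w(F)\le|S|+|S'|-2-w(F).
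\]
Since the weights are positive, $F$ is empty and both $S\cap S'$ and $S\cup S'$ are tight. Hence
\begin{equation}\label{eq:uncross}
\row(S)+\row(S')=\row(S\cap S')+\row(S\cup S').
\end{equation}

Suppose that the row of some tight set $S$ is outside the span, and choose such an $S$ that crosses the fewest members of $\cL$. By maximality of $\cL$, it crosses some $S'\in\cL$. A member of $\cL$ that crosses $S\cap S'$ or $S\cup S'$ also crosses $S$, while $S'$ crosses neither of these two sets. So both cross fewer members of $\cL$ than $S$ does, and their rows are in the span. By \eqref{eq:uncross}, so is $\row(S)$, a contradiction.
\end{proof}

For $S\in\cL$ with $|S|\ge2$, the \emph{children} of $S$ are the maximal members of $\cL$ properly contained in $S$. They partition $S$. Let $E_S$ be the set of edges that join two different children of $S$, and put
\[
\rho(S):=\sum_{uv\in E_S}(1_u+1_v).
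\]
The vector $\row(S)$ is the sum of $\rho(S)$ and the rows of the children, and singletons have zero rows. Hence the vectors $\rho(S)$ also span the rows of all tight sets.

\subsection{Counting Lemma for Contradiction}

Call a set $S\in\cL$ \emph{branching} if at least two of its children meet $\NZ$.

\begin{lemma}[Non-branching Sets]\label{lem:branching}
If $S\in\cL$ has $|S|\ge2$ and is not branching, then $\rho(S)$ vanishes on $\NZ$.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_r$ be the children of $S$, where $r\ge2$ and $S_2,\dots,S_r$ are disjoint from $\NZ$. Since $S$ and its children are tight, $w(E_S)=r-1$. For $i\ne j$, the constraint for $S_i\cup S_j$ says that the edges between $S_i$ and $S_j$ have total weight at most $1$.

Suppose first that some edge $f\in E_S$, joining $S_i$ to $S_j$, has both ends outside $\NZ$. Then $w_f=1$. So $f$ is the only edge between these two children, and $S_i\cup S_j$ is tight. This union crosses no member of $\cL$, so it belongs to $\cL$ by maximality, and therefore it equals $S$. Thus $E_S=\{f\}$, and $\rho(S)$ vanishes on $\NZ$.

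Otherwise every edge of $E_S$ joins a vertex of $S_1\cap\NZ$ to a vertex outside $\NZ$, so its weight lies strictly between $1/2$ and $1$. Each of $S_2,\dots,S_r$ is then incident to at most one edge of $E_S$. This gives $w(E_S)<r-1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
The members of $\cL$ that meet $\NZ$ form a rooted forest under inclusion. Its leaves are the $|\NZ|\ge1$ singletons in $\NZ$, and the branching sets are its nodes with at least two children. So there are at most $|\NZ|-1$ branching sets.

By Lemmas~\ref{lem:laminar} and~\ref{lem:branching}, the rows of all tight sets, restricted to $\NZ$, have rank at most $|\NZ|-1$. The only other tight constraints are $x_u\ge0$ for $u\notin\NZ$. Hence the constraints that are tight at $x$ have rank at most $|V|-1$, and $x$ is not an extreme point.
\end{proof}

\subsection{Iterative Rounding via Edge Degree Polyhedron}\label{sec:iter}

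\begin{corollary}
There is a polynomial-time algorithm that returns a feedback vertex set of cost at most $2\,\LP(G)$, where $\LP(G):=\min\{c^Tx:x\in\PEDeg(G)\}$ and $c:V\to\R_{\ge0}$. Both degree polyhedra have integrality gap exactly $2$.
\end{corollary}
\begin{proof}
For any $x$, the function $F\mapsto|V(F)|-\sum_{uv\in F}(1-x_u-x_v)$ is submodular. For each edge, we can therefore minimize it in polynomial time over the sets $F$ that contain that edge. This gives a separation oracle for $\PEDeg(G)$, so an optimal extreme point $x$ can be computed in polynomial time \cite{GLS88}.

If $G$ has a cycle, Theorem~\ref{thm:deg} gives a vertex $u$ with $x_u\ge1/2$. Add $u$ to the solution and recurse on $G-u$. The restriction of $x$ to $G-u$ is feasible, so $\LP(G-u)\le\LP(G)-c_u/2$. The cost bound follows by induction.

The same induction bounds the integrality gap of $\PDeg(G)$ by $2$. For the lower bound, take a cycle with unit costs. The vector $\frac12 1_u$ lies in both polyhedra for any vertex $u$, while every feedback vertex set costs at least $1$.
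\end{proof}

\section{Conclusion}

The best approximation ratio for SFVS now lies between $2$, assuming the Unique Games Conjecture, and $5$. The integrality gap of the Chekuri--Madan relaxation lies in the same range, and it is open whether it equals $2$ \cite{CCFKW23}.

Our analysis charges a vertex once for every ball whose boundary contains it, although the algorithm pays for the vertex only once. A way to correlate those balls might lower the ratio. Algorithm~\ref{alg:sfvs} also suggests an approach to the other problem raised in \cite{CCK26}, an LP-based approximation for Treewidth Deletion: use the LP only to remove the vertices of large value, and finish with a greedy separation phase.

\end{document}
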